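\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\SIGMA}{\boldsymbol{\Sigma}}
\newcommand{\PI}{\boldsymbol{\Pi}}
\newcommand{\FF}{\operatorname{FF}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\till}{{\upharpoonright}}

\begin{document}

\title{Short Proofs on Definable Maximal Independent Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E17, 03E35}

\begin{abstract}
We give short proofs of the theorems of Brendle, Fischer and Khomskii on maximal independent families (m.i.f.): (a) a $\SIGMA^1_2$ m.i.f.\ yields a $\PI^1_1$ one, (b) the Cohen model has no projective m.i.f., and (c) the iterated Sacks model over $L$ has a $\PI^1_1$ m.i.f. Part (c) was also asserted for countable-support products of Sacks forcing. We show that this assertion is false: after a product with uncountably many factors no m.i.f.\ is projective.
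\end{abstract}

\maketitle

\section{Introduction}

Objects obtained from Zorn's lemma are seldom easy to define, and how definable they can be often depends on the model of set theory. Miller \cite{Miller} showed that a maximal independent family is never analytic, whereas $L$ contains a coanalytic one. Brendle, Fischer and Khomskii \cite{BFK} carried the question into forcing extensions. We reprove their three main results as Theorems \ref{coding}, \ref{cohen} and \ref{sacks}, using only standard facts about forcing and the projective hierarchy.

One clause has to be withdrawn. Theorem 4.1 of \cite{BFK} asserts that there is a $\PI^1_1$ m.i.f.\ after both the countable-support iteration and the countable-support product of Sacks forcing over $L$. We prove this for iterations of any length. For products it is true when there are countably many factors, for a trivial reason, and \emph{false} otherwise (Section \ref{secproduct}).

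\begin{definition}
For $\I\subseteq[\omega]^\omega$, let $\FF(\I)$ be the set of finite partial functions from $\I$ to $2$. The \emph{cell} of $h\in\FF(\I)$ is
$$\sigma(h):=\{m\in\omega\mid \forall A\in\dom(h)\ (m\in A\leftrightarrow h(A)=1)\},$$
and $|h|$ is its \emph{length}. The family $\I$ is \emph{independent} if all its cells are infinite. It is a \emph{m.i.f.} if it is maximal under inclusion among independent families.
\end{definition}

Say that $X$ \emph{splits} $C$ if both $C\cap X$ and $C\setminus X$ are infinite. An independent family is maximal exactly when no set splits all of its cells. In particular, every m.i.f.\ is infinite. Both of our negative results rest on the following folklore estimate.

\begin{lemma}\label{count}
If $h_0,\dots,h_{2^n}\in\FF(\I)$ have size at most $n$, then $h_j\cup h_l$ is a function for some $j\ne l$.
\end{lemma}

\begin{proof}
Consider all functions from the finite set $\bigcup_j\dom(h_j)$ to $2$. The proportion of them that extend a given $h_j$ is at least $2^{-n}$, so one of them extends two of the $h_j$.
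\end{proof}

The passage from $\SIGMA^1_2$ to $\PI^1_1$ was already short in \cite{BFK}, where it builds on an idea of T\"ornquist \cite{Tornquist}; see \cite{FKLM} for higher levels. We keep that argument, including a compactness observation credited there to the referee, and only remove a case distinction.

For the Cohen model, \cite{BFK} follows Miller. It constructs perfect almost disjoint and almost covering trees of Cohen reals, derives a regularity property, and applies the $\Delta$-system lemma. (Further regularity properties that exclude m.i.f.'s are treated in \cite{HLZ}.) We keep Miller's idea of looking at the sets that almost contain a cell, but we bound the length of the cell. The three steps can then be replaced by a permutation of $\omega$ and Lemma \ref{count}.

The main saving is in the Sacks model. The proof in \cite{BFK} quotes a preservation theorem for the selective independent families of Shelah \cite{Shelah}, together with the properties of a forcing that adds such a family; see \cite{FM,CFG,FS}. Schilhan \cite{Schilhan} obtains the result from a much more general theorem on analytic hypergraphs, using continuous reading of names. We construct the family with a single requirement per stage and prove its indestructibility by one induction. No tower, Ramsey filter, preservation theorem or reading of names is needed. The use of the filter of dense sets comes from Shelah's work, and the requirement is a form of Mathias's diagonalization \cite{Mathias}. The induction is modelled on the preservation of selective ultrafilters by Baumgartner and Laver \cite{BL}.

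\section{From $\SIGMA^1_2$ to $\PI^1_1$}

\begin{theorem}\label{coding}
The existence of a $\SIGMA^1_2$ m.i.f.\ implies that of a $\PI^1_1$ m.i.f.
\end{theorem}

\begin{proof}
Let $\I$ be a $\SIGMA^1_2$ m.i.f., and identify $\mathcal P(\omega)$ with $2^\omega$. By Kond\^o's uniformization theorem, $\I$ is the domain of a function with $\PI^1_1$ graph $F\subseteq 2^\omega\times2^\omega$. We work on the countable set $\Omega:=\omega\sqcup(2^{<\omega}\times 2^{<\omega})$. The map
$$g(x,y):=x\cup\{(x\till n,y\till n)\mid n\in\omega\}$$
is a continuous injection of the compact space $2^\omega\times2^\omega$ into $\mathcal P(\Omega)$. It is therefore a homeomorphism onto a closed set, and $\J:=g[F]$ is $\PI^1_1$.

Intersecting with $\omega$ maps $\J$ bijectively onto $\I$, and maps each cell of $\J$ to the corresponding cell of $\I$. So $\J$ is independent. Given $X\subseteq\Omega$, choose a cell $C$ of $\I$ that $X$ does not split. Intersect the corresponding cell of $\J$ with two members of $\J$ not used in it. These two have only finitely many common elements outside $\omega$, so we obtain a cell of $\J$ almost contained in $C$. This cell is not split by $X$, and hence $\J$ is maximal.
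\end{proof}

\section{Projective m.i.f.'s and the Cohen model}

\begin{theorem}\label{cohen}
Let $W$ be obtained by adding uncountably many Cohen reals to a model $V$ of ZFC. No m.i.f.\ of $W$ is definable in $W$ from a real and ordinals. Consequently $W$ has no projective m.i.f., and $L(\mathbb R)^W$ has no m.i.f.\ at all.
\end{theorem}

\begin{proof}
Write $W=V[G]$, where $G$ is generic for the poset of finite partial functions from $\kappa\times\omega$ to $\omega$, with $\kappa$ uncountable. Suppose that a m.i.f.\ $\I$ is definable from a real $r$ and ordinals. Then so are the sets
$$H_n:=\{X\subseteq\omega\mid X\text{ almost contains a cell of $\I$ of length at most }n\}.$$
Take a name $\dot r$ for $r$ that involves only countably many coordinates in $\kappa$. Let $c\in\omega^\omega$ be the generic function at some other coordinate $\xi$.

Apply maximality to $\{m\mid c(m)\text{ is even}\}$. We obtain an $n$ with $c^{-1}[E]\in H_n$, where $E$ is either the set of even numbers or the set of odd numbers. Let $p\in G$ force this, with $H_n$ given by its definition from $\dot r$.

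Now let $E'\in V$ be any infinite, coinfinite subset of $\omega$, and choose a permutation $\pi\in V$ of $\omega$ with $\pi[E']=E$. Applying $\pi$ to the values of conditions at all pairs $(\xi,m)\notin\dom(p)$ is an automorphism of the forcing that fixes $p$ and $\dot r$. It turns $G$ into a generic filter that contains $p$ and yields the same model $W$ and the same real $r$. The new generic function at $\xi$ is almost equal to $\pi\circ c$. Therefore
$$c^{-1}[E']=(\pi\circ c)^{-1}[E]\in H_n.$$

Take $2^n+1$ pairwise disjoint infinite sets $E_j\in V$. For each $j$, choose $h_j\in\FF(\I)$ with $|h_j|\le n$ and $\sigma(h_j)\subseteq^* c^{-1}[E_j]$. By Lemma \ref{count}, some cell $\sigma(h_j\cup h_l)$ is almost contained in two disjoint sets. It is then finite, a contradiction.

For the last assertion, projective sets and members of $L(\mathbb R)^W$ are definable in $W$ from a real and ordinals. Also, a m.i.f.\ of $L(\mathbb R)^W$ is one in $W$, as the two models have the same reals.
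\end{proof}

\section{A $\PI^1_1$ m.i.f.\ in the iterated Sacks model}

\begin{theorem}\label{sacks}
Every extension of $L$ by a countable-support iteration of Sacks forcing contains a $\PI^1_1$ m.i.f.
\end{theorem}

\begin{definition}
Let $\I$ be independent. A subset of $\omega$ is \emph{$\I$-dense} if it has infinite intersection with every cell of $\I$. A \emph{system} is a family $\langle Y_s\mid s\in[\omega]^{<\omega}\rangle$ of subsets of $\omega$, and it is $\I$-dense if every $Y_s$ is. A \emph{path} through the system is an infinite $A\subseteq\omega$ such that $m\in Y_{A\cap m}$ for all $m\in A$.
\end{definition}

\begin{lemma}\label{construction}
Under CH there is an independent family $\I$ that contains a path through every $\I$-dense system. If $V=L$, then $\I$ can be given a $\Sigma^1_2$ definition that defines the same set in every generic extension.
\end{lemma}

\begin{proof}
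List all systems as $Y^\xi$, for $\xi<\omega_1$. At stage $\xi$, the sets chosen so far form a countable independent family $\I_\xi$. If $Y^\xi$ is not $\I_\xi$-dense, do nothing. Otherwise list the cells of $\I_\xi$ as $C_0,C_1,\dots$, each infinitely often, and pick $b_0<a_0<b_1<a_1<\cdots$ with
$$b_k\in C_k,\qquad a_k\in C_k\cap Y^\xi_{\{a_0,\dots,a_{k-1}\}}.$$
Then $\{a_k\mid k\in\omega\}$ is a path through $Y^\xi$ that splits every cell of $\I_\xi$. Add such a path to the family; this keeps it independent. The final family $\I$ is as required, because an $\I$-dense system is $\I_\xi$-dense for every $\xi$.

In $L$, list the systems in the order $<_L$, and always add the $<_L$-least path that splits every cell of $\I_\xi$. Any $L_\delta$ satisfying ZFC without Power Set computes an initial segment of this recursion. Hence, in $L$ and in its extensions, $A\in\I$ if and only if $A$ is chosen inside some countable $L_\delta$ of this kind. Coding $L_\delta$ by a well-founded relation on $\omega$ makes this statement $\Sigma^1_2$, as usual \cite[\S13]{Kanamori}.
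\end{proof}

The property that we shall verify in the extension is the following:
\begin{equation}\tag{$*$}
\text{every $\I$-dense set has a subset that belongs to $\I$.}
\end{equation}

\begin{lemma}\label{filter}
If an independent family $\I$ satisfies $(*)$, then it is maximal, and the $\I$-dense sets are closed under finite intersections.
\end{lemma}

\begin{proof}
A dense set contains a cell by $(*)$, and any other set is almost disjoint from a cell. So $\I$ is maximal. Let $X$ and $Y$ be dense and let $h\in\FF(\I)$. Delete from $X$ one point of each member of $\dom(h)$. What remains is dense, so it contains some $A\in\I$, and $A\notin\dom(h)$. Thus $X\cap Y\cap\sigma(h)$ contains the infinite set $Y\cap\sigma(h\cup\{(A,1)\})$.
\end{proof}

We recall the usual notation for Sacks forcing. For a perfect tree $T\subseteq2^{<\omega}$ and $t\in2^n$, let $T_t$ be the subtree obtained by turning according to $t$ at the first $n$ splitting nodes. Write $T'\le_nT$ if $T'_t\subseteq T_t$ for all $t\in2^n$. Thus, if we choose a perfect subtree of each $T_t$, the union of the chosen trees is $\le_nT$.

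Let $\IP_\alpha$ be the countable-support iteration of length $\alpha$. For finite $F\subseteq\alpha$, write $q\le_{F,n}p$ if $q\le p$ and $q\till\beta\Vdash q(\beta)\le_np(\beta)$ for all $\beta\in F$. We use two basic facts, which hold for all iterations of Axiom A forcings \cite[\S7]{Baumgartner}.
\begin{itemize}
\item \emph{Fusion.} If $p_{k+1}\le_{F_k,k}p_k$ for all $k$, where the finite sets $F_k$ increase and have union $\bigcup_k\supp(p_k)$, then the $p_k$ have a common lower bound.
\item \emph{Covering.} If $p\Vdash\dot a\in V$, then for all $F$ and $n$ there are $q\le_{F,n}p$ and a countable $R\in V$ such that $q\Vdash\dot a\in R$.
\end{itemize}

\begin{lemma}\label{preserve}
In $V$, let $\I$ be an independent family that contains a path through every $\I$-dense system. The following hold for every ordinal $\alpha$.
\begin{enumerate}
\item If $p\in\IP_\alpha$ forces that $\dot X$ is $\I$-dense, $F\subseteq\alpha$ is finite and $n\in\omega$, then
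$$Y(p,F,n):=\{m\mid\exists q\le_{F,n}p\ \ (q\Vdash m\in\dot X)\}$$
is $\I$-dense.
\item $\IP_\alpha$ forces $(*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements by induction on $\alpha$.

\medskip\noindent
(1) If $F=\varnothing$, this is clear: for any cell $C$ and any $k$, some $q\le p$ forces a particular element of $C\setminus k$ into $\dot X$.

Otherwise let $\beta:=\max F$. For $t\in2^n$, let $p^t$ be $p$ with $p(\beta)$ replaced by $p(\beta)_t$. Let $\dot Z_t$ be a $\IP_\beta$-name for the set
$$\{m\mid\text{some $r\le p^t$ in $\IP_\alpha$ with $r\till\beta\in G_\beta$ forces $m\in\dot X$}\},$$
where $G_\beta$ is the $\IP_\beta$-generic filter. Then $p\till\beta$ forces that $\dot Z_t$ is dense. Indeed, fix $u\le p\till\beta$, a cell $C$ and $k\in\omega$. Some $r\le u^\frown p^t\till[\beta,\alpha)$ forces a particular $m\in C\setminus k$ into $\dot X$, and then $r\till\beta\le u$ forces $m\in\dot Z_t$.

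By (2) for $\beta$ and Lemma \ref{filter}, $p\till\beta$ forces that $\bigcap_t\dot Z_t$ is dense. By (1) for $\beta$, there is a dense set of numbers $m$ such that
$$u\Vdash m\in\textstyle\bigcap_t\dot Z_t\quad\text{for some }u\le_{F\cap\beta,n}p\till\beta.$$
Fix such $m$ and $u$. It remains to see that $m\in Y(p,F,n)$.

Choose $\IP_\beta$-names for conditions $r_t$ witnessing $m\in\dot Z_t$. By Covering, we may assume that $u$ forces all the $r_t$ to lie in one countable set $R\in V$ of conditions. Define $q$ as follows:
\begin{itemize}
\item $q\till\beta:=u$;
\item $q(\beta)$ names the union of the trees $r_t(\beta)$, for $t\in2^n$;
\item for $\gamma>\beta$, $q(\gamma)$ names $r_t(\gamma)$ for the unique $t$ such that the $\beta$-th Sacks real is a branch of $p(\beta)_t$.
\end{itemize}
The support of $q$ is contained in the countable set $\supp(u)\cup\{\beta\}\cup\bigcup_{r\in R}\supp(r)$, so $q\in\IP_\alpha$. Since $r_t\le p^t$ for each $t$, we have $q\le_{F,n}p$. A generic filter containing $q$ contains one of the $r_t$, so $q\Vdash m\in\dot X$.

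\medskip\noindent
(2) Let $p$ force that $\dot X$ is dense. Fix an enumeration, of length at most $\omega$, of the support of each condition. We define $p_s\le p$, $F_s$ and $Y_s$ for finite $s\subseteq\omega$ by recursion, starting with $p_\varnothing:=p$. Let $F_s$ consist of the first $|s|$ elements of each $\supp(p_{s'})$, where $s'$ ranges over the initial segments of $s$, including $s$ itself. Put
$$Y_s:=Y(p_s,F_s,|s|).$$
For $m$ above all elements of $s$, choose $p_{s\cup\{m\}}\le_{F_s,|s|}p_s$ so that it forces $m\in\dot X$ whenever $m\in Y_s$.

The system $\langle Y_s\rangle$ lies in $V$ and is dense by (1), so it has a path $A\in\I$. Fusion applies to the conditions $p_s$ as $s$ runs through the finite initial segments of $A$. Their lower bound extends $p$ and forces $A\subseteq\dot X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sacks}]
Take the family $\I\in L$ of Lemma \ref{construction}. In the extension it is still $\Sigma^1_2$, and it is maximal by Lemmas \ref{preserve} and \ref{filter}. Now apply Theorem \ref{coding} in the extension.
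\end{proof}

\section{Products of Sacks forcing}\label{secproduct}

This section is not needed for the preceding proofs. It shows that Theorem \ref{sacks} cannot be extended to uncountable products, which behave like the Cohen model. (As far as we recall, \cite{Schilhan} notes an obstruction for such products in the case of transversals for $E_1$.)

\begin{theorem}\label{product}
Let $W=V[G]$, where $G$ is generic for the countable-support product of uncountably many copies of Sacks forcing. No m.i.f.\ of $W$ is definable in $W$ from a real and ordinals. In particular, $W$ has no $\PI^1_1$ m.i.f.
\end{theorem}

\begin{proof}
Suppose that a m.i.f.\ $\I$ is definable from a real $r$ and ordinals. Choose distinct $A_{i,k}\in\I$ for $i,k\in\omega$, and call $\{A_{i,k}\mid k\in\omega\}$ the \emph{$i$-th row}. Let $k_i(m)$ be the least $k$ with $m\in A_{i,k}$, or $0$ if there is none. For $y=\langle y_i\mid i\in\omega\rangle\in(2^\omega)^\omega$ put
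$$X_y:=\Big\{m\ \Big|\ \sum_{i<m}y_i(k_i(m))\text{ is odd}\Big\}.$$

Every real of $W$ is added by a countable subproduct \cite{Baumgartner2}. So $r$ and the array $\langle A_{i,k}\rangle$ have names involving only countably many coordinates. After relabelling, we may assume that the coordinates $i\in\omega$ are not among them. Let $x=\langle x_i\mid i\in\omega\rangle$ list the Sacks reals at these coordinates. By maximality, there are $n\in\omega$ and $p\in G$ such that $p$ forces that $X_x$ fails to split some cell of $\I$ of length at most $n$. We may assume that $p$ decides $x_i(0)$ for all $i\le2n$.

Identify the set of branches of $p(i)$ with $2^\omega$ in the canonical way. Adding a fixed finitely supported sequence modulo $2$ then induces an automorphism of Sacks forcing below $p(i)$. Choose $2^n+1$ different such sequences, and apply the $j$-th one at every coordinate $i\le2n$. This turns $G$ into a generic filter containing $p$, with the same $W$, the same $r$ and the same array, and it turns $x$ into some $x^j$. Hence there is $h_j\in\FF(\I)$ with $|h_j|\le n$ such that $X_{x^j}$ does not split $\sigma(h_j)$.

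By Lemma \ref{count}, $h:=h_j\cup h_l$ is a function for some $j\ne l$. The set $D:=X_{x^j}\mathbin{\triangle}X_{x^l}$ does not split $\sigma(h)$. Put $d_i:=x^j_i+x^l_i$ modulo $2$. For $i>2n$ this function is zero. For $i\le2n$ it takes both values, since $x^j_i\ne x^l_i$ and $d_i(0)=0$. Thus, for $m>2n$,
$$m\in D\iff\sum_{i\le2n}d_i(k_i(m))\text{ is odd}.$$

As $|h|\le2n$, some row $i_0\le2n$ is disjoint from $\dom(h)$. For each other $i\le2n$, choose $k$ with $A_{i,k}\notin\dom(h)$, and extend $h$ to $A_{i,0},\dots,A_{i,k}$, giving $A_{i,k}$ the value $1$. Call the resulting function $h'$. On $\sigma(h')$, every $k_i$ with $i\le2n$ and $i\ne i_0$ is constant. By independence, $k_{i_0}$ takes every value infinitely often on $\sigma(h')$. Since $d_{i_0}$ takes both values, $D$ splits $\sigma(h')\subseteq\sigma(h)$, a contradiction.
\end{proof}

\begin{remark}
If $\I\in V$, the same argument needs only infinitely many factors, since $\I$ and the array can be given check names. So a product of infinitely many Sacks forcings destroys \emph{every} ground-model m.i.f. This refutes the product clause of the preservation theorem quoted as Theorem 4.6 in \cite{BFK}, on which the product clause of Theorem 4.1 there depends.
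\end{remark}

\begin{remark}
After a product of countably many Sacks forcings over $L$, the universe is $L[r]$ for a real $r$ coding the generic reals. Carrying out Lemma \ref{construction} in $L[r]$ gives a $\Sigma^1_2(r)$ family. It satisfies $(*)$, as one sees from the constant systems, so it is maximal and Theorem \ref{coding} applies. Hence a countable-support product of Sacks forcing over $L$ has a $\PI^1_1$ m.i.f.\ if and only if the number of factors is countable.
\end{remark}

\end{document}
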